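\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pil}{\pi^{\mathrm{Lip}}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title[Lipschitz null-homotopies and infinite sums]{Lipschitz null-homotopies in the Heisenberg groups\\ and infinite sums}
\author{Claude}
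\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 2$ and let $X$ be a complete, doubling, Lipschitz $(n-1)$-connected metric space. We prove that a Lipschitz map $S^n\to X$ bounds a Lipschitz ball of zero volume if and only if its current vanishes, and that the ball may then be chosen with comparable Lipschitz constant. Consequently, the Lipschitz homotopy group $\pi_n^{\mathrm{Lip}}(\mathbb{H}^n)$ of the Heisenberg group embeds in a space of currents and is torsion-free. This settles a problem stated by Haj\l asz. In higher degrees, we characterize the rank-essential classes in $\pi_m(S^n)$ and, for $n\neq 3$, the classes that survive a bi-Lipschitz embedding $S^n\to\mathbb{H}^n$. The null-homotopies are built by applying finite identities infinitely many times, with control on their images.
\end{abstract}

\maketitle

\section{Introduction}

Since DeJarnette, Haj\l asz, Lukyanenko, and Tyson introduced Lipschitz homotopy groups \cite{DHLT}, the leading example has been the Heisenberg group $\bbh^n$. This space is homeomorphic to $\bbr^{2n+1}$, and $\pil_m(\bbh^n)$ vanishes for $m<n$ \cite{Gromov,WY1}. However, $\pil_n(\bbh^n)$ is non-trivial \cite{BF} and even uncountable \cite{DHLT}. Little has been known about the structure of this first non-trivial group. In particular, Haj\l asz \cite[\S1]{Hajlasz} records as open the question of whether it has elements of finite order. The difficulty lies in constructing homotopies. Every Lipschitz $(n+1)$-ball in $\bbh^n$ has zero volume, so an arbitrary Lipschitz sphere cannot be deformed to a nearby polyhedral one.

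Our approach has parallels in Brazas' work on the homotopy groups of shrinking wedges \cite{Brazas}. There, a classical identity is first realized in a finite universal example. The resulting homotopy stays in the images of the maps involved, and so it may be used infinitely often, either side by side or recursively. Whitehead products are then detected by projecting to a wedge of two summands. Homotopies that stay in $n$-dimensional images are just the kind that are available in $\bbh^n$. The new issue is quantitative: infinitely many of them form a Lipschitz map only if their domains fit into a ball.

A Lipschitz map $f:S^n\to X$ to a metric space has a \textit{current} $\cur f$ in the sense of \cite{AKcurrents}. This is the functional
\[\cur f(g_0,\dots,g_n)=\int_{S^n}(g_0\circ f)\,d(g_1\circ f)\wedge\dots\wedge d(g_n\circ f)\]
on tuples of Lipschitz functions $X\to\bbr$. Our main result is a Hurewicz theorem for this invariant.

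\begin{theorem}\label{main}
Let $n\geq2$ and let $X$ be a complete, doubling, Lipschitz $(n-1)$-connected metric space. A Lipschitz map $f:S^n\to X$ has a Lipschitz extension $F:B^{n+1}\to X$ with $\mch^{n+1}(F(B^{n+1}))=0$ if and only if $\cur f=0$. In that case one may choose $F$ with $\Lip(F)\leq C\Lip(f)$, where $C$ depends only on $n$ and the doubling and connectivity constants of $X$.
\end{theorem}

\begin{corollary}\label{torsion}
For $n\geq2$, two Lipschitz maps $S^n\to\bbh^n$ are Lipschitz homotopic if and only if they have the same current. In particular, $\pil_n(\bbh^n)$ is torsion-free.
\end{corollary}

A commutator of two loops shows that the theorem fails for $n=1$. When $X=S^n$, it recovers a case of the linear null-homotopy theorem of \cite{CDMW}. The comparison of fillings by balls with fillings by chains goes back to White \cite{White}; see \cite{VW} for recent work in metric spaces. Estimates of volume alone say nothing in $\bbh^n$, where the existence of a Lipschitz filling is the issue. To prove Theorem \ref{main}, we write $f$ as a sum of boundedly many spheres $f_j$ with $\cur{f_j}=0$ and with $\sum_j\Lip(f_j)^{n+1}$ small. We then iterate inside a Cantor set of cubes, as in the constructions of Kaufman \cite{Kaufman} and Wenger--Young \cite{WY2}.

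The same circle of ideas applies in degrees $m>n$. Let $\alpha:S^n\to\bbh^n$ be a bi-Lipschitz embedding and let $\beta:S^m\to S^n$ be Lipschitz. It was asked in \cite[Question 4.17]{DHLT} whether $\alpha\circ\beta$ is essential whenever $\beta$ is. Wenger and Young showed that $\alpha\circ\beta$ is null-homotopic if $m\geq n+2$ and all Hilton--Hopf invariants of $\beta$ vanish \cite{WY2}. On the other hand, for smooth $\alpha$, an essential $\beta$ survives if $m=n+1$ \cite{Hajlasz}, or if $m=2n-1$ and its Hopf invariant is non-zero \cite{HST}.

Following Haj\l asz, Schikorra, and Tyson \cite{HST}, call $\beta$ \textit{rank-essential} if it has no Lipschitz extension $B^{m+1}\to\bbr^{n+1}$ whose derivative has rank at most $n$ almost everywhere. They found such maps in each infinite homotopy group of a sphere and asked about the remaining groups. Let $P_k$ be the Postnikov section of $S^n$ that retains the homotopy groups in degrees at most $k$. Let $\nabla_k:S^n\to S^n\vee S^n\to P_k\vee P_k$ be induced by the pinch map.

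\begin{theorem}\label{second}
Let $m\geq n\geq2$, and let $\alpha$ and $\beta$ be as above.
\begin{enumerate}
\item $\beta$ is rank-essential if and only if $\nabla_n\circ\beta$ is essential.
\item If $\nabla_{n+1}\circ\beta$ is essential, then $\alpha\circ\beta$ is non-trivial in $\pil_m(\bbh^n)$. The converse holds for $n\neq3$.
\end{enumerate}
\end{theorem}

\begin{example}
For $n=2$, the map $\nabla_2$ is injective on homotopy groups (Lemma \ref{ganea}). Hence every essential map $S^m\to S^2$ is rank-essential. Such maps exist for all $m\geq2$ \cite{IMW}, and they have finite order for $m\geq4$. Corollary \ref{metastable} makes both criteria explicit in the range $m\leq3n-3$.
\end{example}

We do not prove the converse in (2) for $n=3$. Nor do we decide the question of Wenger and Young \cite{WY2} about arbitrary Lipschitz spheres in degrees $n+2\leq m\leq 2n-2$. The two theorems do suggest an answer to it.

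\begin{conjecture}
If $n+2\leq m\leq2n-2$, then $\pil_m(\bbh^n)=0$.
\end{conjecture}

\section{Preliminaries and notation}

Throughout, $I=[0,1]$ and $n\geq2$. We identify $(B^{d+1},S^d)$ with $(I^{d+1},\partial I^{d+1})$ by a radial bi-Lipschitz map, and we write $|E|$ for the volume of $E\subseteq S^n$. A space $X$ is \textit{Lipschitz $(n-1)$-connected} if there is a constant $\lambda$ such that, for $0\leq d\leq n-1$, each $L$-Lipschitz map $S^d\to X$ has a $\lambda L$-Lipschitz extension to $B^{d+1}$.

In this section and the next, $X$ is as in Theorem \ref{main}, and a \textit{sphere} is a Lipschitz map $S^n\to X$. All constants may depend on $n$, $\lambda$, and the doubling constant. The letter $C$ denotes constants that depend on nothing else, and further dependence is shown by a subscript. These constants do not change when the metric of $X$ is rescaled.

The Heisenberg group $\bbh^n$ is $\bbr^n\times\bbr^n\times\bbr$ with the product
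\[(x,y,z)(x',y',z')=(x+x',y+y',z+z'+x\cdot y').\]
It carries the left-invariant Carnot--Carath\'eodory metric of $\ker(dz-x\cdot dy)$, which is multiplied by $r$ under the dilation $\delta_r(x,y,z)=(rx,ry,r^2z)$.

\begin{remark}\label{facts}
We use the following facts about $\bbh^n$.
\begin{enumerate}
\item It is complete. Its Haar measure is bi-invariant, and the measure of an $r$-ball is proportional to $r^{2n+2}$. In particular, it is doubling.
\item It is Lipschitz $(n-1)$-connected \cite{Gromov,WY1}.
\item If $d>n$, then Lipschitz images in $\bbh^n$ of subsets of $\bbr^d$ are $\mch^d$-null \cite{AKrect,Magnani}.
\end{enumerate}
\end{remark}

\subsection{Null spheres and thin relations}

A sphere $f$ is \textit{null} if $\cur f=0$. The defining integral then also vanishes for bounded Borel functions $g_0$, because a finite signed measure is determined by the integrals of Lipschitz functions.

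A Lipschitz map to $X$ is \textit{thin} if its image is $\mch^{n+1}$-null. This holds whenever the image lies in countably many Lipschitz images of $I^n$. Thin homotopies take the place of the image-relative homotopies of \cite{Brazas}.

\begin{definition}
A \textit{perforated cube} is obtained from a cube by removing the interiors of finitely many disjoint, closed, axis-parallel cubes lying in its interior. For each $M$, fix a perforation of $I^{n+1}$ with $M$ holes. A \textit{relation} $f\equiv f_1+\dots+f_M$ is a thin map on this perforated cube that restricts to $f$ on the outer boundary and to a rescaled copy of $f_j$ on the boundary of the $j$-th hole. Its \textit{complexity} is the larger of $M$ and its Lipschitz constant.

We write $u\approx_\eta v$ if there is a relation $u\equiv v+\sum_jf_j$ in which every $f_j$ is null and $\sum_j\Lip(f_j)^{n+1}\leq\eta$. We call this last sum the \textit{cost}.
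\end{definition}

\begin{lemma}\label{stokes}
If $f\equiv f_1+\dots+f_M$ with $M\geq0$, then $\cur f=\sum_j\cur{f_j}$.
\end{lemma}

\begin{proof}
Let $F$ be the relation. The Lipschitz map $(g_0,\dots,g_n)\circ F$ to $\bbr^{n+1}$ has null image, so its Jacobian vanishes almost everywhere by the area formula. Apply Stokes' theorem.
\end{proof}

\begin{remark}[Finite identities]\label{rules}
Let $R$ be a finite simply connected polyhedron of dimension $n$. Suppose that Lipschitz maps $a,a_j:S^n\to R$ satisfy $[a]=\sum_j[a_j]$ in $H_n(R)$. The Hurewicz theorem and Lipschitz approximation give a relation $a\equiv\sum_ja_j$ in $R$. Composing it with any Lipschitz map $R\to X$ gives a relation in $X$. Hence relations may be substituted into one another and rearranged as in an abelian group. A bounded number of such steps keeps the complexity bounded. We also have the following two cases.
\begin{enumerate}
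\item A signed sum of two or three $L$-Lipschitz spheres that pass within $L$ of a common point is represented by one $CL$-Lipschitz sphere.
\item If $u$ and $v$ agree outside the interior of a disk $D$, then $u\equiv v+d$, where $d$ is obtained by gluing $u|_D$ to $v|_D$. Suppose that $u,v$ are $L$-Lipschitz and agree outside a set of diameter at most $r$. Taking $D$ to be a round disk gives $\Lip(d)\leq CLr$. (For large $r$, use (1) instead.) The complexity is bounded in terms of $L$ and a lower bound for $r$.
\end{enumerate}
\end{remark}

\subsection{Infinite sums and infinite compositions of homotopies}

Consider countably many cubes whose sides are powers of $2$ and whose total volume is at most that of a given dyadic cube. They can be translated into that cube without overlap, by placing them in order of decreasing size. This gives a Lipschitz form of infinite concatenation.

\begin{lemma}\label{sum}
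Let $x\in X$ and let $\{f_j\}$ be countably many spheres. Suppose that $f_j$ is $r_j$-Lipschitz and passes within $r_j$ of $x$, and that $\sum_jr_j^n\leq\theta$. Then there is a $C\theta^{1/n}$-Lipschitz sphere through $x$ with current $\sum_j\cur{f_j}$.
\end{lemma}

\begin{proof}
Join $f_j$ to $x$ by a path of length at most $Cr_j$. This gives a $C$-Lipschitz map with the same current, defined on a dyadic cube of side comparable to $r_j$ and equal to $x$ on its boundary. Pack these cubes into a cube of side at most $C\theta^{1/n}$ and send the remaining points to $x$. Rescale this cube to a face of $S^n$ and extend by $x$.
\end{proof}

\begin{lemma}\label{iteration}
Let $d\geq2$ and $I^d=D_0\supseteq D_1\supseteq\cdots$. Suppose that $D_{i+1}$ is a finite union of disjoint, closed, axis-parallel cubes in the interior of $D_i$, and that the volume of $D_i$ tends to $0$. Let $F:I^d\setminus\bigcap_iD_i\to X$ be $L$-Lipschitz on each component of each set $D_i\setminus\operatorname{int}D_{i+1}$. Then $F$ has a $C_dL$-Lipschitz extension to $I^d$.
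\end{lemma}

\begin{proof}
Join two points of $I^d\setminus\operatorname{int}D_i$ by a segment. Replace its intersection with each cube of $D_i$ by a shortest path in the boundary of that cube. The length grows by a factor of at most $C_d$. The new path lies in finitely many closed sets on which $F$ is $L$-Lipschitz. Thus $F$ is $C_dL$-Lipschitz on its domain, which is dense, and $X$ is complete.
\end{proof}

\subsection{Graded triangulations and simplicial maps}

Let $r:S^n\to[0,1]$ be $1$-Lipschitz. The maximal dyadic cubes $R\subseteq S^n$ with $10\diam R\leq\min_Rr$ tile $\{r>0\}$, and neighboring cubes have comparable sizes. Cut their faces along the faces of their neighbors and subdivide barycentrically. We denote this Whitney triangulation by $K(r)$.

Its $n$-simplices belong to finitely many similarity classes and have diameter between $r/C$ and $r$. The simplices containing a point $z$ depend only on the values of $r$ within $Cr(z)$ of $z$. As $r$ varies, only finitely many simplices exceed any given positive diameter.

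Let $\Delta$ be the $n$-skeleton of the full simplicial complex whose vertex set is $X$. Abstract simplices are given the regular metric with unit edges. By induction on skeleta, fix a map $\iota:\Delta\to X$ that is the identity on vertices and is $C\diam\{x_0,\dots,x_d\}$-Lipschitz on the simplex $\{x_0,\dots,x_d\}$.

\begin{lemma}\label{align}
Let $K$ be a countable simplicial complex of dimension at most $n$, and let $u,v:K\to X$ be Lipschitz on each simplex. Let $\ell_\tau$ be the largest of $\Lip(u|_\tau)$, $\Lip(v|_\tau)$, and $\sup_\tau d(u,v)$. Then there is a homotopy with $\mch^{n+1}$-null image from $u$ to a map $u'$ that agrees with $v$ on $K^{(n-1)}$. It is $C\ell_\tau$-Lipschitz on $\tau\times I$, and it is stationary on each simplex on which $u=v$.
\end{lemma}

\begin{proof}
Use the stationary homotopy on simplices where $u=v$. Fill the other prisms $\tau\times I$ with $\dim\tau<n$, in order of dimension, by Lipschitz connectivity. If $\dim\tau=n$, compose with a fixed Lipschitz retraction of $\tau\times I$ onto $(\tau\times\{0\})\cup(\partial\tau\times I)$.
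\end{proof}

\section{Combining Infinite Sums and Null Spheres}

We will pass from a null sphere to a constant map through a finite sequence of null spheres. Most steps change the map on a set of small volume. The first lemma shows that the cost of such a step is much smaller than that volume.

\subsection{Changing a sphere on a set of small volume}

Call an $n$-simplex $Q\subseteq S^n$ \textit{$A$-regular} if it is affinely $A$-bi-Lipschitz to a regular simplex of the same diameter.

\begin{lemma}\label{compress}
Let $0<\theta<1/2$ and $x\in X$. Let $u$ and $v$ be null $A$-Lipschitz spheres that agree outside the interiors of countably many non-overlapping $A$-regular simplices $Q$ of total volume at most $\theta$. Suppose that $u(Q)$ and $v(Q)$ lie within $A\diam Q$ of $x$ for each $Q$. Then $u\approx_\eta v$ with $\eta=C_A\theta^{1+1/(2n)}$, and the complexity is bounded in terms of $A$ and $\theta$.
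\end{lemma}

\begin{proof}
Let $d_Q$ be the sphere obtained by gluing $u|_Q$ to $v|_Q$. For a set $J$ of the given simplices, let $|J|$ be their total volume. Lemma \ref{sum} gives a sphere $a_J$ through $x$ with
\[\cur{a_J}=\sum_{Q\in J}\cur{d_Q}\qquad\text{and}\qquad\Lip(a_J)\leq C_A|J|^{1/n}.\]

Put $\delta=\theta^2$. Divide the simplices into non-empty classes $J_1,\dots,J_M$ with $M\leq C_A\delta^{-n}$, as follows. A simplex of diameter greater than $\delta$ forms a class by itself, and we let $r_i$ be its diameter. The other simplices are sorted by location into at most $C\delta^{-n}$ classes, each having a union of diameter at most $r_i=3\delta$.

Let $u_i$ equal $u$ on the simplices of $J_1\cup\dots\cup J_i$ and equal $v$ elsewhere. These spheres are $C_A$-Lipschitz. By Remark \ref{rules}(2), we have $u_i\equiv u_{i-1}+d_i$, where $d_i$ is $C_Ar_i$-Lipschitz and passes within $C_Ar_i$ of $x$. Its current is $\cur{a_{J_i}}$. Hence $d_i-a_{J_i}$ is represented by a null $C_Ar_i$-Lipschitz sphere. The total cost of these spheres is at most
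\[C_A\sum_ir_i^{n+1}\leq C_A(\delta+\theta^{1+1/n}).\]

It remains to treat $a_{J_1}+\dots+a_{J_M}$. Merge the classes two at a time, in $\lceil\log_2M\rceil$ rounds. When $J'$ and $J''$ are merged into $J$, the sum $a_{J'}+a_{J''}-a_J$ is represented by a null $C_A|J|^{1/n}$-Lipschitz sphere. The sets $J$ formed in one round are disjoint, so each round costs at most $C_A\theta^{1+1/n}$. The last sphere $a_J$ has current $\cur u-\cur v=0$ and obeys the same bound.

The total cost is at most $C_A\theta^{1+1/n}\log(1/\theta)$, which suffices. The number of relations used, and the complexity of each, are bounded in terms of $A$ and $\delta$.
\end{proof}

\subsection{Null simplicial approximations}

\begin{definition}
Let $K$ triangulate an open subset of $S^n$. A simplicial map $t$ on $K$ is \textit{paired} if the $n$-simplices on which $t$ is injective are divided into pairs, so that the two simplices of a pair have diameters within a factor $C$ and are mapped onto the same simplex with opposite orientations.
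\end{definition}

The composition of a paired map with any simplicial map is paired. The next lemma combines approximation by nerves of Whitney covers, as in \cite{LS}, with the deformation method of Federer and Fleming \cite{FF}.

\begin{lemma}\label{approx}
Let $f$ be a null $1$-Lipschitz sphere. To each $1$-Lipschitz function $h:X\to[0,1]$ one may assign a null $C$-Lipschitz sphere $f_h$ so that the following hold for a constant $C_0$.
\begin{enumerate}
\item $d(f_h(z),f(z))\leq Ch(f(z))$ for all $z$.
\item On $\Omega=\{h\circ f>0\}$ we have $f_h=\iota\circ t$ for a paired map $t:K'\to\Delta$. Here $K'$ is obtained from $K(h\circ f/100)$ by subdividing each $n$-simplex according to one of finitely many fixed patterns.
\item If $h'=h$ on the closed ball of radius $C_0h(f(z))$ about $f(z)$, then $f_{h'}(z)=f_h(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $r\in2^{\bbz}$, fix a maximal $r$-separated set $N_r\subseteq X$. Call a pair $v=(x_v,r_v)$ with $x_v\in N_{r_v}$ \textit{active} if $10r_v\leq h(x_v)\leq40r_v$. The open balls $B(x_v,r_v)$ of the active pairs cover $\{h>0\}$, and $8r_v\leq h\leq42r_v$ on $B_v=B(x_v,2r_v)$.

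Let $T$ be the nerve of the balls $B_v$. Since $X$ is doubling, each vertex of $T$ has at most $C$ neighbors. Normalizing the functions $\max(0,2-d(\cdot,x_v)/r_v)$ to have sum $1$ gives a map $\psi:\{h>0\}\to T$ with local Lipschitz constant at most $C/h$.

Let $K=K(h\circ f/100)$. Send each vertex $p$ of $K$ to an active $v$ with $f(p)\in B(x_v,r_v)$. Then $f$ maps the star of $p$ into $B_v$. We therefore obtain a simplicial map $s:K\to T$ and a linear homotopy $H:\Omega\times I\to T$ from $\psi\circ f$ to $s$. The map $H$ is proper. For each $n$-simplex $Q$, the track $H|_{Q\times I}$ has volume at most $C$ and meets at most $C$ simplices. Since $f$ is null and the coordinates of $\psi$ extend to Lipschitz functions on $X$, the map $\psi\circ f$ pushes $\Omega$ forward to the zero current.

We now correct the cycle $s_\#[\Omega]$, which need not vanish. Treat the simplices $\kappa$ of $T$ of dimension at least $n+2$ in order of decreasing dimension. Project the part of the homotopy in $\kappa$ radially to $\partial\kappa$ from a point outside its image. By the Federer--Fleming averaging argument (see \cite[\S10.3]{Epstein}), this point can be chosen so that the volume of that part grows by a factor of at most $C$.

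The resulting current is supported in $T^{(n+1)}$ and has boundary $s_\#[\Omega]$. By the constancy theorem, it is a locally finite integral simplicial chain $b$. Thus
\[\partial b=s_\#[\Omega]\qquad\text{and}\qquad|b(\sigma)|\leq C\mu(\sigma),\]
where $\mu(\sigma)$ is the number of $n$-simplices $Q$ whose original track meets the open star of $\sigma$.

Distribute $|b(\sigma)|$ copies of the sphere $-\operatorname{sign}(b(\sigma))\,\partial\sigma$ among these $\mu(\sigma)$ simplices, giving at most $C$ to each. In total, each $Q$ receives at most $C$ spheres, and they all lie within $C$ edges of $s(Q)$. Add them to $s|_Q$ along edge paths of length at most $C$, keeping $s|_{\partial Q}$ fixed. By relative simplicial approximation \cite{Zeeman}, we may make the result simplicial on a subdivision of $Q$ that leaves $\partial Q$ unchanged. Only finitely many isomorphism types of this problem occur, and we fix one solution for each.

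We obtain a simplicial map $K'\to T^{(n)}$ that sends $[\Omega]$ to $s_\#[\Omega]-\partial b=0$. Each $n$-simplex of $T$ is the image of finitely many $n$-simplices, and these have comparable diameters. Hence this map is paired. Let $t$ be its composition with $v\mapsto x_v$. Put $f_h=\iota\circ t$ on $\Omega$ and $f_h=f$ elsewhere.

Statements (1) and (2) hold by construction. The map $f_h$ is $C$-Lipschitz on each simplex. By (1) and the inequality $h\circ f\leq\dist(\cdot,S^n\setminus\Omega)$, it is $C$-Lipschitz on $S^n$. In the integral defining $\cur{f_h}$, degenerate simplices contribute nothing and paired simplices cancel. The contribution of $S^n\setminus\Omega$ is $\cur f(g_01_{\{h=0\}},g_1,\dots,g_n)=0$. Thus $f_h$ is null.

For (3), make each of the choices above by a fixed rule that depends only on the data determining which choices are allowed. There are boundedly many stages. At each stage, the choice at a simplex of $T$ involves only neighboring simplices of $T$ and the simplices of $K$ whose tracks meet them. The choice at a simplex of $K$ involves only simplices of $T$ near its track. Hence every simplex that influences $f_h(z)$ lies, or is mapped by $f$, within $Ch(f(z))$ of $f(z)$, and its scale is comparable to $h(f(z))$. The complexes $K$ and $T$ are themselves locally determined by $h$, so (3) follows.
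\end{proof}

\subsection{Decomposing a null sphere}

The mass of a sphere may concentrate at arbitrarily small scales in $X$. We therefore adapt the scale of approximation to the map.

\begin{lemma}\label{cut}
Let $f$ be a null $1$-Lipschitz sphere and let $0<\theta<1/4$. There are a non-empty set $\Gamma\subseteq f(S^n)$ of at most $C/\theta$ points and a $1$-Lipschitz function $h:X\to[0,1]$ such that
\begin{enumerate}
\item $h$ is within a factor $C$ of $\dist(\cdot,\Gamma)$ on $f(S^n)$,
\item $f\approx_\eta f_h$ with $\eta=C\theta^{1/(2n)}$ and with complexity bounded in terms of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=f(S^n)$ and let $\nu(E)=|f^{-1}(E)|$. Call a closed ball centered in $Z$ \textit{heavy} if its measure is at least $\theta$. First put into $\Gamma$ all atoms of mass at least $\theta$. By compactness, the heavy balls containing none of these atoms have radii bounded away from zero. From among them, select disjoint balls for as long as possible, each of radius at most twice the infimum of the radii still available. Add their centers to $\Gamma$. Then $\Gamma$ is non-empty and has at most $C/\theta$ points.

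Put $\rho=\dist(\cdot,\Gamma)$. A heavy ball with center $y$ and radius $r$ either contains a point of $\Gamma$ or meets a selected ball of radius at most $2r$. In both cases $\rho(y)\leq3r$. Therefore
\[\nu\big(B(y,\rho(y)/4)\big)<\theta\qquad\text{for all }y\in Z\setminus\Gamma.\]

Fix a small constant $c>0$, depending only on $n$ and $C_0$. Choose a maximal set $\{y_j\}\subseteq Z\setminus\Gamma$ with $d(y_j,y_l)\geq c\min(\rho(y_j),\rho(y_l))$ for $j\neq l$. The balls $B(y_j,c\rho(y_j))$ cover $Z\setminus\Gamma$. The balls $B_j=B(y_j,\rho(y_j)/4)$ have multiplicity at most $C$, so $\sum_j\nu(B_j)\leq C$.

Assign to each $j$ a point of $\Gamma$ nearest to $y_j$. Divide the indices assigned to a given point into classes with $\sum\nu(B_j)\leq2\theta$, so that all but one of these classes have $\sum\nu(B_j)\geq\theta$. This produces classes $G_1,\dots,G_q$, possibly infinite, with $q\leq C/\theta$. Let $x_i\in\Gamma$ be the point assigned to $G_i$. Set $h_0=0$ and
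\[h_i=\sup_{j\in G_1\cup\dots\cup G_i}\max\big(0,\,2c\rho(y_j)-d(\cdot,y_j)\big).\]
These functions are $1$-Lipschitz and satisfy $h_i\leq\min(1,3c\rho)$. Also $h=h_q$ satisfies $h\geq c\rho/2$ on $Z$, which gives (1). Note that $f_{h_0}=f$.

Compare $u=f_{h_{i-1}}$ with $v=f_{h_i}$. Since $c$ is small, Lemma \ref{approx}(3) shows that $u(z)=v(z)$ unless $f(z)\in B(y_j,\rho(y_j)/8)$ for some $j\in G_i$. Consider the $n$-simplices $Q$ of $K(c\rho\circ f)$ on which $u$ and $v$ differ. Each is mapped by $f$ into some $B_j$ with $j\in G_i$. Hence their total volume is at most $2\theta$. By Lemma \ref{approx}(1), the sets $u(Q)$ and $v(Q)$ lie within $C\diam Q$ of $x_i$.

Apply Lemma \ref{align} on this triangulation. The homotopy is locally $C$-Lipschitz and moves $u(z)$ by at most $C\rho(f(z))$. It therefore extends to a $C$-Lipschitz thin homotopy on $S^n$ that is stationary on $f^{-1}(\Gamma)$. Its final map $u'$ is null by Lemma \ref{stokes}. Lemma \ref{compress} applies to $u'$ and $v$, with cost $C\theta^{1+1/(2n)}$. Summing over the $q$ steps gives (2).
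\end{proof}

\begin{lemma}\label{collapse}
Let $f_h$ be as in Lemma \ref{cut} and let $\eta>0$. Then $f_h\approx_\eta v$ for a constant map $v$, with complexity bounded in terms of $\theta$ and $\eta$.
\end{lemma}

\begin{proof}
On $S^n\setminus f^{-1}(\Gamma)$ we have $f_h=\iota\circ t$, where $t:K'\to\Delta$ is paired. Call the images of vertices under $t$ \textit{labels}. For a subset $\Lambda\subseteq\Gamma$ and a number $A$, consider the following condition.
\begin{itemize}
\item[$(\ast)$] If $t$ is non-constant on an $n$-simplex $Q$, then the labels of $Q$ lie within $A\diam Q$ of one another and of $\Lambda$.
\end{itemize}
It holds at the start with $\Lambda=\Gamma$ and $A=C$. We will remove the points of $\Lambda$ one at a time, changing $t$ but not $K'$.

Choose $y\in\Lambda$. Put $\Lambda'=\Lambda\setminus\{y\}$ and $R=\dist(y,\Lambda')$, with $R=\infty$ if $\Lambda'$ is empty. Let $\pi:\Delta\to\Delta$ send each vertex in $B(y,R/2)$ to $y$ and fix the other vertices. For $p\in B(y,R/2)$ we have $d(p,y)=\dist(p,\Lambda)$. For all other $p$ we have $\dist(p,\Lambda')\leq3\dist(p,\Lambda)$. A simplex on which $\pi\circ t$ is non-constant has a label of the second kind. It follows that $\pi\circ t$ satisfies $(\ast)$ for $\Lambda'$ and $6A$. If $\Lambda'$ is empty, then $\pi\circ t$ is constant.

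Apply Lemma \ref{align} to $\iota$ and $\iota\circ\pi$ on the complex $t(K')$, and compose the homotopy with $t$. By $(\ast)$, the result is $C_A$-Lipschitz on each $Q\times I$. Here we use that all labels lie in a set of diameter $C$, and that the homotopy depends only on time if $t$ is constant on $Q$.

This homotopy extends over $f^{-1}(\Gamma)\times I$. Near $f^{-1}(\Lambda')$ it is stationary. At $f^{-1}(y)$ it tends uniformly to $y$. Near the preimage of a previously removed point, $t$ is constant. We obtain a thin $C_A$-Lipschitz homotopy from $\iota\circ t$ to a sphere $u$, which we compare with $v=\iota\circ\pi\circ t$.

The spheres $u$ and $v$ differ only in the interiors of paired simplices $Q$ having a label in $B(y,R/2)$. For such $Q$, both maps take values within $C_A\diam Q$ of $y$. For a pair $Q,Q'$, the spheres $u|_Q\cup v|_Q$ and $u|_{Q'}\cup v|_{Q'}$ coincide up to a reversal of orientation. Hence replacing $u$ by $v$ on any collection of pairs gives another null sphere.

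Let $0<\zeta<1/4$. At most $C/\zeta$ pairs have volume greater than $\zeta$, and their simplices belong to a finite set depending only on $\zeta$. By Remark \ref{rules}, making the replacement on these pairs is a relation with no cost and with bounded complexity. Divide the remaining pairs into at most $C/\zeta$ classes, each of volume at most $2\zeta$. Applying Lemma \ref{compress} to each class gives total cost at most $C_A\zeta^{1/(2n)}$.

There are at most $C/\theta$ points to remove, so $A$ stays bounded in terms of $\theta$. It remains to choose $\zeta$ small in terms of $\theta$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Lemma \ref{stokes}. For sufficiency, put $\varepsilon=2^{-2n-3}$ and let $f$ be a null $1$-Lipschitz sphere. Lemmas \ref{cut} and \ref{collapse}, with $\theta$ and $\eta$ small constants, give a relation of complexity at most $C$,
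\[f\equiv f_1+\dots+f_M,\qquad\cur{f_j}=0,\qquad\sum_j\Lip(f_j)^{n+1}\leq\varepsilon.\]
Let $s_j$ be the least power of $2$ that is at least $\Lip(f_j)$ and at least $(\varepsilon/M)^{1/(n+1)}$. Then $\sum_j(2s_j)^{n+1}\leq1$. Pack dyadic cubes of sides $2s_j$ into $I^{n+1}$, and remove the interiors of the concentric cubes of sides $s_j$.

Only finitely many perforated cubes arise in this way. Each is bi-Lipschitz equivalent to the fixed model with $M$ holes, by a map respecting the parametrizations of the boundary components. Thus $f$ has a thin $C$-Lipschitz extension to the perforated cube. Its restriction to the boundary of each hole is null and $1$-Lipschitz.

Repeat the construction in each hole, rescaling the hole and the metric of $X$ by the same factor, and continue indefinitely. The Lipschitz bound $C$ is the same on every perforated cube. The total volume of the holes is at least halved at each stage. Lemma \ref{iteration} gives a $C$-Lipschitz extension $F$ of $f$. Its image is the union of the images of countably many thin maps and the image of a null set, so $F$ is thin. The case of general $\Lip(f)$ follows by rescaling.
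\end{proof}

\begin{proof}[Proof of Corollary \ref{torsion}]
By Remark \ref{facts}, Theorem \ref{main} applies to $\bbh^n$, and all Lipschitz homotopies of $n$-spheres in $\bbh^n$ are thin. Free and based classes agree because $\pil_1(\bbh^n)=0$. By Lemma \ref{stokes}, $[f]\mapsto\cur f$ is a homomorphism from $\pil_n(\bbh^n)$ to a real vector space. By Theorem \ref{main}, it is injective.
\end{proof}

\section{Wedges and Null-homotopies in Higher Degrees}

We prove the two parts of Theorem \ref{second} together. In the \textit{Euclidean case}, $X=\bbr^{n+1}$, $k=n$, and $\alpha$ is the inclusion of the round sphere. In the \textit{Heisenberg case}, $X=\bbh^n$ and $k=n+1$. We write $P=P_k$ and $\nabla=\nabla_k$. A \textit{filling} of $\alpha\circ\beta$ is a Lipschitz extension $B^{m+1}\to X$, which in the Euclidean case must have rank at most $n$ almost everywhere.

\subsection{Projecting to a wedge}

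Generic translates of horizontal submanifolds were used by Gromov \cite[3.1.A]{Gromov} to bound topological dimension, and that bound underlies \cite{Hajlasz}. We use two such translates with disjoint spanning disks.

\begin{proposition}\label{detect}
If $\alpha\circ\beta$ has a filling $F$, then $\nabla\circ\beta$ is null-homotopic.
\end{proposition}

\begin{proof}
For $(u,w)\in\bbr^a\times\bbr^n$, put $\phi(u,w)=w/(1-|u|)\in B^n/\partial B^n=S^n$ if $|u|+|w|<1$, and let $\phi$ be the basepoint elsewhere. This map has compact support and is continuous off its \textit{core} $\{|u|=1,\ w=0\}$. It has degree one on the plane $V=\{u=0\}$.

In the Euclidean case take $a=1$. In the Heisenberg case take $a=n+1$, write $u=(v,s)\in\bbr^n\times\bbr$, and transfer $\phi$ to $\bbh^n$ by the homeomorphism
\[(v,s,w)\mapsto(sv+w,\ v,\ -s^3/3).\]
Then $V$ becomes the horizontal subgroup $\{y=0,\ z=0\}$. On the core we have $x\cdot dy=s\,v\cdot dv=-s^2ds=dz$. Hence the core is a Lipschitz image of $S^n$.

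At almost every $p\in S^n$, the rescalings of $\alpha$ about $p$ converge locally uniformly to a linear isomorphism onto an $n$-plane, which is horizontal in the Heisenberg case \cite{Pansu}. A bi-Lipschitz automorphism of $X$ carries $V$ to that plane. Transfer $\phi$ by this automorphism, a small dilation, and the translation to $\alpha(p)$. Because $\alpha$ is bi-Lipschitz, only a bounded part of the rescaled domain is mapped into the support. For a small enough dilation, $\alpha$ therefore misses the core, and its composition with the transferred map has degree $\pm1$.

Do this at two points, and correct the signs by reflections of $S^n$. We obtain maps $\phi_1,\phi_2$ with $\deg(\phi_i\circ\alpha)=1$, supported in bounded open sets $U_1,U_2$ with disjoint closures. These properties persist under small left translations of the $\phi_i$.

Choose a triangulation $K$ of the domain of $F$ so fine that the image of no simplex meets both $U_1$ and $U_2$. We claim that we may arrange for $E=F(K^{(k+1)})$ to miss both cores.

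In the Heisenberg case, $\mch^{n+2}(E)=0$. Cover $E$ by balls $B(a_j,r_j)$ with $\sum_jr_j^{n+2}$ arbitrarily small. A core $Z$ is covered by $O(r_j^{-n})$ balls $B(b,r_j)$, and
\[B(a_j,r_j)\,B(b,r_j)^{-1}\subseteq a_j\,B(0,2r_j)\,b^{-1}.\]
Thus $EZ^{-1}$ has Haar measure $O(\sum_jr_j^{n+2})$ and is null. Almost every left translate of $Z$ misses $E$.

In the Euclidean case, first extend $F$ to $\bbr^{m+1}$ so that it is radially constant outside the ball. Let $K$ be a generic translate of a fine triangulation of a large cube. By Fubini's theorem, $F$ has rank at most $n$ almost everywhere on $K^{(n+1)}$. By the area formula, $E$ is null. Each core consists of two points, so again almost every translate misses $E$. This proves the claim.

Let $K_i$ be the subcomplex of simplices whose images miss $U_i$. The map $\phi_i\circ F$ is continuous on $K^{(k+1)}\cup\partial K\cup K_i$ and constant on $K_i$. Since $\pi_j(P)=0$ for $j>k$, it extends to a map $\psi_i:K\to P$. Since $K=K_1\cup K_2$, the map $(\psi_1,\psi_2)$ takes values in $P\vee P$. On $\partial K$ it represents $(\phi_1\circ\alpha,\phi_2\circ\alpha)\circ\beta$, which is homotopic to $\nabla\circ\beta$.
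\end{proof}

\begin{lemma}\label{ganea}
The map $\nabla\circ\beta$ is null-homotopic if and only if $\beta$ is killed by the canonical map $S^n\to\Sigma\Omega P$. If $n=2$, this happens only when $\beta$ is null-homotopic.
\end{lemma}

\begin{proof}
By Ganea \cite{Ganea}, $\Sigma\Omega P$ is the homotopy pullback of the inclusion $P\vee P\to P\times P$ along the diagonal. Its map to $P\vee P$ is the pinch followed by evaluation, and this restricts to $\nabla$ on $S^n$. On homotopy groups, the inclusion is surjective and the diagonal is injective. The Mayer--Vietoris sequence of the pullback now shows that $\Sigma\Omega P\to P\vee P$ is injective on homotopy groups. For $n=2$, compose with $\Sigma\Omega P\to\Sigma\Omega K(\bbz,2)\simeq S^2$.
\end{proof}

\subsection{Extending a sphere over a suspension}

We need the following subdivision. In the Euclidean case it is given by a Lipschitz extension and a cubical grid. In the Heisenberg case it is constructed in \cite[\S2]{WY2}, by coning with dilations.

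\begin{lemma}[Wenger--Young]\label{subdivide}
For each integer $N\geq1$ there is a subdivision of an $(n+1)$-ball into $M\leq CN^{k+1}$ cubes with the following property. Let $W$ be its $n$-skeleton. Let $w_0:S^n\to W$ parametrize the boundary of the ball, and let $w_1,\dots,w_M$ parametrize the boundaries of the cubes. For every sphere $f$ there is a map $\bar f:W\to X$ such that $\bar f\circ w_0=f$, $\Lip(\bar f)\leq C_N\Lip(f)$, and the spheres $f_j=\bar f\circ w_j$, $j\geq 1$, satisfy $\Lip(f_j)\leq C\Lip(f)/N$.
\end{lemma}

Wenger and Young iterate this subdivision over a single cell attached to $S^n$. The pinch map of a suspension lets us iterate it over a whole complex.

\begin{proposition}\label{extend}
Let $A$ be a finite CW-complex obtained from $S^{n-1}$ by attaching cells of dimension at least $k+1$. There is a finite polyhedron $Y\supseteq S^n$, homotopy equivalent to $\Sigma A$ relative to $S^n$, such that every sphere $f$ has a Lipschitz extension $Ef:Y\to X$. In the Euclidean case, $Ef\circ g$ has rank at most $n$ almost everywhere for each Lipschitz map $g$ from a ball to $Y$.
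\end{proposition}

\begin{proof}
Filter $A$ by attaching one cell at a time, and suspend the filtration. Simplicial mapping cones \cite[\S2.C]{Hatcher} give an equivalent filtered polyhedron $S^n=Y_0\subseteq\dots\subseteq Y_s=Y$ of the following form. Each $Y_i\setminus Y_{i-1}$ contains a piecewise-linear cube $e_i$ of dimension $d_i\geq k+2$ whose interior is open in $Y_i$. The complement $Y_i^\circ$ of that interior deformation retracts to $Y_{i-1}$, by a piecewise-linear retraction $r_i$.

For an integer $l$, put $\rho=1/(2l+1)$. Apply Lemma \ref{subdivide} with the least $N$ that ensures $\Lip(f_j)\leq\rho\Lip(f)$. Then $M\leq Cl^{k+1}$, so we may fix $l$ with $M\leq l^{k+2}$. In each $e_i$, choose $M$ holes that are products of the intervals $[(2a-1)\rho,2a\rho]$, $1\leq a\leq l$.

For $S^n\subseteq Z\subseteq Y$, let $W(Z)$ be obtained by gluing $M$ copies of $Z$ to $W$ along $w_1,\dots,w_M$. We claim that there is a Lipschitz map $\gamma:Y\to W(Y)$ extending $w_0$ such that, for each $i\geq1$,
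\begin{enumerate}
\item $\gamma=\gamma\circ r_i$ on $Y_i^\circ$,
\item $\gamma$ maps the $j$-th hole of $e_i$ homothetically onto the $j$-th copy of $e_i$,
\item $\gamma$ maps the rest of $e_i$ into $W(Y_i^\circ)$.
\end{enumerate}

The complex $W$ is simply connected and $[w_0]=\sum_{j\geq1}[w_j]$. Hence the $M$-fold pinch of $\Sigma A$ and homotopy extension give a continuous $\gamma$ that extends $w_0$ and sends $Y_i$ into $W(Y_i)$. In relative homology, it sends each cell to the sum of its copies.

We now adjust $\gamma$ on $Y_1,Y_2,\dots$ in turn, extending each adjustment by a filtration-preserving homotopy. The deformation retraction gives (1). The space $W(Y_i^\circ)$ is simply connected, so $\pi_{d_i}(W(Y_i),W(Y_i^\circ))$ is free abelian on the copies of $e_i$. Thus $\gamma|_{\partial e_i}$ has an extension satisfying (2) and (3). This extension differs from $\gamma|_{e_i}$ by a class coming from $\pi_{d_i}(W(Y_i^\circ))$, which we add away from the holes. Relative Lipschitz approximation proves the claim.

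We define $Ef$ on $Y_i$ by induction on $i$, for all spheres $f$ at once. We require that $\Lip(Ef)/\Lip(f)$ be bounded and that
\begin{equation}\label{recursion}
Ef=(\bar f\cup Ef_1\cup\dots\cup Ef_M)\circ\gamma.\tag{$\dagger$}
\end{equation}
On $Y_0$ put $Ef=f$. Given the maps on $Y_{i-1}$, extend them to $Y_i^\circ$ by composing with $r_i$. By (1), equation \eqref{recursion} still holds.

By (3), equation \eqref{recursion} now defines $Ef$ on the perforated cube in $e_i$. It is $L\Lip(f)$-Lipschitz there, with $L$ independent of $f$. By (2), the equation asks us to fill the $j$-th hole with a copy of $Ef_j|_{e_i}$ whose domain is scaled by $\rho$. We do this recursively. Since $\Lip(f_j)\leq\rho\Lip(f)$, the bound $L\Lip(f)$ holds on every perforated cube. Lemma \ref{iteration} completes the definition on $e_i$, and \eqref{recursion} holds by continuity.

For the rank statement, we use induction on $i$ and allow $g$ to be defined on any measurable subset of a ball, with values in $Y_i$. The residual Cantor set in $e_i$ lies in a product of null subsets of $I$. Hence the approximate derivative of $g$ vanishes almost everywhere on its preimage. The rest of $Y_i$ is a countable union of closed sets. On each of them, $Ef$ factors by Lipschitz maps either through the $n$-dimensional polyhedron $W$ or through some $Ef'|_{Y_{i-1}}$. The statement follows.
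\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Proposition \ref{detect} gives one implication in each part. Conversely, suppose that $\nabla\circ\beta$ is null-homotopic. If $n=2$, then $\beta$ is null-homotopic by Lemma \ref{ganea}, and a filling exists.

In the remaining cases, either $k=n$, or $k=n+1$ and $n\geq4$. The map $S^{n-1}\to\Omega P$ is then $k$-connected. Indeed, $\pi_k(\Omega P)=0$, and the suspension $\pi_n(S^{n-1})\to\pi_{n+1}(S^n)$ is an isomorphism for $n\geq4$. So $\Omega P$ has a CW-model obtained from $S^{n-1}$ by attaching cells of dimension at least $k+1$.

By Lemma \ref{ganea} and compactness, $\beta$ is null-homotopic in $\Sigma A$ for a finite subcomplex $A$ of this model. Hence it has a Lipschitz extension $g:B^{m+1}\to Y$, with $Y$ as in Proposition \ref{extend}. The map $E\alpha\circ g$ is a filling of $\alpha\circ\beta$.
\end{proof}

In the metastable range, the criterion reduces to a single Whitehead product.

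\begin{corollary}\label{metastable}
Let $k<m\leq3n-3$, and assume $n\geq4$ in the Heisenberg case. Let $H(\beta)\in\pi_m(S^{2n-1})$ be the first Hilton--Hopf invariant. Then $\alpha\circ\beta$ has no filling if and only if $H(\beta)\neq0$ and $m\leq n+k-1$.
\end{corollary}

\begin{proof}
Since $\pi_m(P)=0$, Hilton's formula \cite[XI.8]{Whitehead} gives $\nabla\circ\beta=[\iota_1,\iota_2]\circ H(\beta)$, where $\iota_1,\iota_2:S^n\to P\vee P$ are the two canonical maps. The fiber of $P\vee P\to P\times P$ is $\Sigma(\Omega P\wedge\Omega P)$. Its homotopy groups inject into those of $P\vee P$, and its bottom cell maps to $\pm[\iota_1,\iota_2]$. Its other cells have dimension at least $n+k+1$. So if $m\leq n+k-1$, a non-zero $H(\beta)$ survives.

Suppose that $m\geq n+k$. By Freudenthal's theorem, $H(\beta)$ is the $n$-fold suspension of a class in $\pi_{m-n}(S^{n-1})$. That class dies in $\Omega P$, so $H(\beta)$ dies in the fiber.
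\end{proof}

\begin{remark}
The case $n=3$ is excluded from the converse in Theorem \ref{second}(2) because $\pi_3(S^2)\to\pi_4(S^3)$ has a kernel. As a result, $\Sigma\Omega P_4$ has a cell of dimension $n+2$. In that dimension the holes required by Lemma \ref{subdivide} need not fit into a cube.
\end{remark}

\end{document}
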